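\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\td}{\widetilde}
\newcommand{\bq}{{\bf q}}
\newcommand{\g}{\mf{g}}
\newcommand{\s}{\mf{s}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\aha}{H^{\rm aff}_{\ell}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\pf}{\noindent{\bfseries Proof. }}

\begin{document}
\title[The sharp range of super duality]{The sharp range of super duality\\ for quantum affine algebras of type $A$}
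\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees in which the polynomial representations of the quantum affine superalgebra of $\mf{gl}_{M|N}$ are governed by the affine Hecke algebra, and hence by the quantum affine algebra of type $A$. Let $M,N\ge 1$, $M+N\ge 4$ and $d=(M+1)(N+1)$. The Schur--Weyl duality functor in degree $\ell$ is faithful exactly for $\ell<d$, full exactly for $\ell<d-1$, and essentially surjective exactly for $\ell<d-2$. We allow $M=N$, leaving one case open for $M=N=2$. The equivalence was known for $\ell<M+N$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Super duality and affine Hecke algebras}
Let $\e=(\e_1,\dots,\e_n)$ be a sequence of $M$ zeros and $N$ ones with $n\ge 4$. The generalized quantum group $\mc U(\e)$ of Kuniba--Okado--Sergeev \cite{KOS} is a version of the quantum affine superalgebra of $\mf{gl}_{M|N}$. Write $\mc C^\ell(\e)$ for the category of its finite-dimensional modules whose weights are polynomial of degree $\ell$.

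For $M\ne N$, Kwon and Lee \cite{KL} compared these modules with those of the quantum affine algebra of type $A$, and obtained an affine version of the super duality of Cheng--Lam \cite{CL}. Their duality is an equivalence in the limit of infinite rank. What it says at a given finite rank is controlled by the functor
\[
\mc F_{\e,\ell}:\aha\text{-mod}\longrightarrow \mc C^\ell(\e)
\]
on finite-dimensional modules over the affine Hecke algebra. They prove that this functor is an equivalence for $\ell<M+N$.

\subsection{The known range}
For $MN=0$, the equivalence for $\ell<n$ is due to Chari--Pressley \cite{CP}, following Drinfeld \cite{D}. Flicker \cite{F1} proved it in the super case for $\ell<M+N$ and complex $q$ not a root of unity; see \cite{F2} for $q=1$. The same bound is quoted in \cite{Lu,LM}, and \cite[Theorem 4.6]{GJU} treats the super Yangian for $M,N>\ell$. We know of no larger range. The proofs in \cite{CP,KL} use tensors $v_{i_1}\ot\dots\ot v_{i_\ell}$ with distinct indices, which do not exist for $\ell>M+N$.

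On the other hand, the duality of finite type \cite{BR,Mi,Mo,Se} is an equivalence precisely when $\ell$ is less than
\[
d=(M+1)(N+1).
\]
So one may expect $\mc F_{\e,\ell}$ to be an equivalence for all $\ell<d$.

\subsection{The sharp range}
We show that this expectation is wrong by exactly two degrees. For $M,N\ge1$, we prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:intro}
\mc F_{\e,\ell}\ \text{ is }\
\begin{cases}
\text{faithful} & \text{if and only if }\ \ell<d,\\
\text{full} & \text{if and only if }\ \ell<d-1,\\
\text{essentially surjective} & \text{if and only if }\ \ell<d-2.
\end{cases}
\end{equation}
Thus it is an equivalence if and only if $\ell\le MN+M+N-2$. For $\mf{gl}_{5|4}$, the range grows from $\ell\le 8$ to $\ell\le 27$. The same thresholds hold for the subcategory $\mc C_J^\ell(\e)$ studied in \cite{KL}, and for the truncation from infinite rank. This gives the super duality at finite rank in its optimal range (Corollaries \ref{cor:tr} and \ref{cor:sd}).

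We do not assume $M\ne N$. One case of the last line of \eqref{eq:intro} is not settled here, namely
\begin{equation}\label{eq:exc}
\ell=6\quad\text{and}\quad \e=(0,1,0,1)\ \text{ or }\ (1,0,1,0).
\end{equation}
As in \cite{KL}, the parameter $q$ is an indeterminate.

\subsection{Method}
Following \cite{CP,D}, we recover the lattice generators of $\aha$ from the action of $e_0$ and $f_0$ on a module $W$. We do this without choosing special vectors. At $q=1$, the operator $e_0$ generates a quotient of the adjoint representation, and so it is a matrix coefficient of an endomorphism of $W\ot V$, where $V$ is the natural representation. The relation between $e_0$ and $f_0$ is likewise encoded in an endomorphism of $W\ot V\ot V$. The endomorphisms of $W\ot V^{\ot k}$ do not change on enlarging $V$ as long as $\ell+k<d$. The values $k=0,1,2$ account for the three lines of \eqref{eq:intro}. We return to generic $q$ by semicontinuity of rank.

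The counterexamples come from the rectangle with $M+1$ rows and $N+1$ columns. Its Specht module is killed by the duality, and this makes two different Hecke modules have the same image. Removing its corner gives a representation whose tensor product with $V^*$ still has polynomial weights, and a deformation of this product lies outside the essential image.

\subsection{Organization}
Section \ref{sec:GQG} fixes notation and describes $\mc F_{\e,\ell}$. Section \ref{sec:classical} contains the computations at $q=1$. In Section \ref{sec:recover} we reconstruct the action of $\aha$, and in Section \ref{sec:counter} we give the counterexamples. The main theorem and its consequences are in Section \ref{sec:duality}.

\section{Generalized quantum groups and affine Hecke algebras}\label{sec:GQG}

\subsection{Generalized quantum group $\mc U(\e)$}
Fix $n\ge4$, $\ell\ge1$, and a field $\Bbbk$ containing $\mathbb Q(q)$. We use the following notation:
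\begin{itemize}
\item[$\bullet$] $\e\in\{0,1\}^n$ has $M$ zeros and $N$ ones, and $d=(M+1)(N+1)$,
\item[$\bullet$] $s_i=(-1)^{\e_i}$, $q_i=s_iq^{s_i}$, and $[2]=q+q^{-1}$,
\item[$\bullet$] $P=\bigoplus_{i=1}^n\mathbb Z\de_i$, with elements written $\mu=\sum_i\mu_i\de_i$,
\item[$\bullet$] $\bq(\mu,\nu)=\prod_i q_i^{\mu_i\nu_i}$,
\item[$\bullet$] $\alpha_i=\de_i-\de_{i+1}$ for $i\in I=\{0,\dots,n-1\}$, with subscripts modulo $n$,
\item[$\bullet$] a node $i\in I$ is \emph{even} if $\e_i=\e_{i+1}$, and \emph{odd} otherwise.
\end{itemize}

\begin{df}[\cite{KOS,KL}]{\rm
The $\Bbbk$-algebra $\mc U(\e)$ has generators $e_i,f_i$ $(i\in I)$ and units $k_\mu$ $(\mu\in P)$ with $k_\mu k_\nu=k_{\mu+\nu}$. Writing $k_i=k_{\alpha_i}$, the other relations are
\begin{gather*}
k_\mu e_ik_{-\mu}=\bq(\mu,\alpha_i)e_i,\qquad k_\mu f_ik_{-\mu}=\bq(\mu,\alpha_i)^{-1}f_i,\\
e_if_j-f_je_i=\de_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},
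\end{gather*}
and, for $x=e$ and $x=f$,
\begin{align*}
&x_ix_j=x_jx_i &&(j\not\equiv i\pm1),\\
&x_i^2x_j-s_i[2]x_ix_jx_i+x_jx_i^2=0 &&(i\text{ even},\ j\equiv i\pm1),\\
&x_i^2=0 &&(i\text{ odd}),\\
&x_ix_{i-1}x_ix_{i+1}-x_ix_{i+1}x_ix_{i-1}+x_{i+1}x_ix_{i-1}x_i\\
&\qquad -x_{i-1}x_ix_{i+1}x_i+s_i[2]x_ix_{i-1}x_{i+1}x_i=0&&(i\text{ odd}).
\end{align*}
}\end{df}

It is a Hopf algebra in which $k_\mu$ is group-like and
\[
\Delta(e_i)=1\ot e_i+e_i\ot k_i^{-1},\qquad \Delta(f_i)=f_i\ot1+k_i\ot f_i.
\]
Let $\mathring{\mc U}(\e)$ be the subalgebra obtained by omitting $e_0,f_0$. We call a defining relation \emph{linear in $e_0$} if each of its terms contains $e_0$ exactly once and does not contain $f_0$. Relations linear in $f_0$ are defined likewise.

A vector has weight $\mu$ if each $k_\nu$ acts on it by $\bq(\mu,\nu)$. A weight is \emph{polynomial of degree $\ell$} if $\mu_i\ge0$ for all $i$ and $\sum_i\mu_i=\ell$. The category $\mc C^\ell(\e)$ consists of the finite-dimensional $\mc U(\e)$-modules spanned by vectors of such weights. Let $\mathring{\mc C}^\ell(\e)$ be the corresponding category for $\mathring{\mc U}(\e)$.

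For $z\in\Bbbk^\times$, the module $V(z)$ has a basis $v_1,\dots,v_n$ of weights $\de_1,\dots,\de_n$, with
\[
e_iv_{i+1}=z^{\de_{i0}}v_i,\qquad f_iv_i=z^{-\de_{i0}}v_{i+1},
\]
and with $e_i,f_i$ zero on the remaining basis vectors. Put $V=V(1)$. The full subcategory $\mc C^\ell_J(\e)\subset\mc C^\ell(\e)$ consists of the modules each of whose composition factors occurs in some $V(c_1)\ot\dots\ot V(c_\ell)$ with $c_j\in q^{2\mathbb Z}$.

\subsection{Hecke algebras}
The Hecke algebra $H_\ell$ has generators $T_1,\dots,T_{\ell-1}$ satisfying the braid relations and $(T_i-q)(T_i+q^{-1})=0$. We regard $H_k\subset H_\ell$ as generated by $T_1,\dots,T_{k-1}$. The affine Hecke algebra $\aha$ is obtained by adjoining commuting units $X_1,\dots,X_\ell$ with
\[
X_j=T_jX_{j+1}T_j,\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).
\]
This is the usual presentation with each $X_j$ inverted. Let $\aha\text{-mod}_J$ be the full subcategory of $\aha$-mod on which all eigenvalues of the $X_j$ lie in $q^{2\mathbb Z}$. An $H_\ell$-module $L$ extends to an evaluation module $L^{\rm ev}$ with $X_\ell=1$. The $X_j$ then act as Jucys--Murphy elements, so $L^{\rm ev}\in\aha\text{-mod}_J$.

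Let $S^\nu$ be the Specht module of a partition $\nu$. We put
\begin{itemize}
\item[$\bullet$] $\mathsf R$ : the rectangle with $M+1$ rows and $N+1$ columns, which has $d$ boxes,
\item[$\bullet$] $\la$ : the partition obtained from $\mathsf R$ by removing its corner box.
\end{itemize}
We call $\nu$ a \emph{hook partition} if it does not contain $\mathsf R$, that is, if $\nu_{M+1}\le N$.

The generator $T_i$ acts on the right on the factors $i,i+1$ of $V^{\ot\ell}$ by
\begin{equation}\label{eq:T}
(v_a\ot v_b)T=\begin{cases}
q_a\,v_a\ot v_a& (a=b),\\
v_b\ot v_a&(a>b),\\
v_b\ot v_a+(q-q^{-1})v_a\ot v_b&(a<b).
\end{cases}
\end{equation}
This action commutes with $\mathring{\mc U}(\e)$ \cite[Theorem 3.1]{KY}. We set $\mc J(L)=V^{\ot\ell}\ot_{H_\ell}L$ and $V^\nu=\mc J(S^\nu)$.

\subsection{The duality functor}
Consider the operators
\[
e^{(j)}=1^{\ot j-1}\ot e_0\ot(k_0^{-1})^{\ot\ell-j},\qquad
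f^{(j)}=k_0^{\ot j-1}\ot f_0\ot1^{\ot\ell-j}
\]
on $V^{\ot \ell}$. Evaluating on basis vectors with \eqref{eq:T} gives
\begin{equation}\label{eq:slide}
(e^{(j)}v)T_j=e^{(j+1)}(vT_j),\qquad (f^{(j)}v)T_j^{-1}=f^{(j+1)}(vT_j^{-1}).
\end{equation}
For $H_\ell$-modules $L,L'$ and $\phi\in\Hom_{H_{\ell-1}}(L,L')$, put
\[
\phi^\pm_j=T_j^{\pm1}\cdots T_{\ell-1}^{\pm1}\,\phi\,T_{\ell-1}^{\pm1}\cdots T_j^{\pm1}\qquad(1\le j\le\ell).
\]
By the braid relations, $\phi_j^\pm$ commutes with $T_i$ for $i\ne j-1,j$. Define
\[
\sE_\phi=\sum_j e^{(j)}\ot\phi_j^+,\qquad \sF_\phi=\sum_jf^{(j)}\ot\phi_j^-.
\]

We also use the relative norms (cf.~\cite{J})
\[
\begin{gathered}
\mathsf t^\pm_\ell:V^{\ot\ell}\ot_{H_\ell}L\longrightarrow V^{\ot\ell}\ot_{H_{\ell-1}}L,\\
v\ot m\longmapsto\sum_{j=1}^\ell vT_j^{\pm1}\cdots T_{\ell-1}^{\pm1}\ot T_{\ell-1}^{\pm1}\cdots T_j^{\pm1}m.
\end{gathered}
\]
They are well defined, since $\sum_jT_j^{\pm1}\cdots T_{\ell-1}^{\pm1}\ot T_{\ell-1}^{\pm1}\cdots T_j^{\pm1}\in H_\ell\ot_{H_{\ell-1}}H_\ell$ commutes with each $T_i$. Indeed, the terms $j\ne i,i+1$ do so by the braid relations, and the sum of the other two does so by the quadratic relation.

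\begin{lem}\label{lem:EF}
The operators $\sE_\phi$ and $\sF_\phi$ induce linear maps $\mc J(L)\to\mc J(L')$. If $L=L'$, they satisfy the relations linear in $e_0$ and in $f_0$, respectively.
\end{lem}
\pf By \eqref{eq:slide}, we have in $\mc J(L')$
\begin{equation}\label{eq:norm}
\begin{split}
\sE_\phi(v\ot m)&=\sum_je^{(\ell)}(vT_j\cdots T_{\ell-1})\ot\phi\,T_{\ell-1}\cdots T_jm,\\
\sF_\phi(v\ot m)&=\sum_jf^{(\ell)}(vT_j^{-1}\cdots T_{\ell-1}^{-1})\ot\phi\,T_{\ell-1}^{-1}\cdots T_j^{-1}m.
\end{split}
\end{equation}
Since $e^{(\ell)}$, $f^{(\ell)}$ and $\phi$ commute with $H_{\ell-1}$, these maps factor through $\mathsf t_\ell^\pm$. On $V(z_1)\ot\dots\ot V(z_\ell)$ we have $e_0=\sum_jz_je^{(j)}$. Comparing coefficients of $z_j$, each $e^{(j)}$ satisfies the relations linear in $e_0$, and hence so does $\sE_\phi$. The same applies to $f_0$.
\qed\vskip2mm

For an $\aha$-module $L$, let $\mc F_{\e,\ell}(L)$ be $\mc J(L)$ with
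\[
e_0=\sE_{X_\ell}=\sum_je^{(j)}\ot X_j,\qquad f_0=\sF_{X_\ell^{-1}}=\sum_jf^{(j)}\ot X_j^{-1}.
\]
Equivalently, $\mc F_{\e,\ell}(L)=\mathbb V\ot_{\aha}L$, where
\[
\mathbb V=V^{\ot\ell}\ot_{H_\ell}\aha=V(X_1)\ot\dots\ot V(X_\ell)
\]
is the tensor product with the indeterminates $X_j$ as spectral parameters. Up to conventions, this is the functor of \cite{CP} and \cite[Section 6.2]{KL}. We often abbreviate it to $\mc F$. It is exact and takes induction products to tensor products. In particular, it takes the principal series module induced from $X_j\mapsto c_j$ to $V(c_1)\ot\dots\ot V(c_\ell)$. Hence it maps $\aha\text{-mod}_J$ to $\mc C_J^\ell(\e)$.

The next lemma is needed only for $M=N=2$.

\begin{lem}\label{lem:rot}
Let $\e'=(\e_2,\dots,\e_n,\e_1)$, and identify $\mc U(\e')$ with $\mc U(\e)$ by shifting subscripts by one. Then $\mc F_{\e',\ell}\cong\mc F_{\e,\ell}$.
\end{lem}
\pf Let $z$ be an indeterminate. In $V(z)$, the vectors $v'_a=v_{a+1}$ $(a<n)$ and $v'_n=z^{-1}v_1$ satisfy the formulas for the natural representation of $\mc U(\e')$. Their tensor products form a basis of $\mathbb V$ over $\Bbbk[X_1^{\pm1},\dots,X_\ell^{\pm1}]$, so it suffices to check \eqref{eq:T} for them. We may assume $\ell=2$. For $b<n$,
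\[
(v'_n\ot v'_b)T=(v_1\ot v_{b+1})X_1^{-1}T=(v_1\ot v_{b+1})T^{-1}X_2^{-1}=v'_b\ot v'_n.
\]
The formula for $v'_b\ot v'_n$ follows by the quadratic relation. The formula for $v'_n\ot v'_n$ holds because $X_1X_2$ is central.
\qed

\section{Classical limit}\label{sec:classical}

\subsection{Specialization at $q=1$}
Let $\mc O$ be the localization of $\mathbb Q[q]$ at $(q-1)$. By the seminormal form, $H_k$ over $\mc O$ is a product of matrix algebras over $\mc O$ (see \cite[Chapter 3]{Ma}). Thus every $H_\ell$-module has an $\mc O$-form. For such forms, $\mc J(L)$ and $\Hom_{H_k}(L,L')$ are free over $\mc O$ and commute with base change. At $q=1$, the algebra $H_\ell$ becomes $\mathbb Q\mf S_\ell$. We keep the same letters for the specialized objects.

Let $\chi(\mu,\nu)=\prod_is_i^{\mu_i\nu_i}$ be the value of $\bq(\mu,\nu)$ at $q=1$. At $q=1$ we work with $P$-graded $\mathbb Q$-spaces, with the symmetry $u\ot w\mapsto\chi(\mu,\nu)w\ot u$ for $u,w$ of weights $\mu,\nu$. Commutators, duals and actions on tensor products are formed with this sign rule. Rescaling tensor products by $(-1)^{\sum_{i<j}\e_i\e_j\mu_i\nu_j}$ converts it into the usual sign rule for the parity $\sum_i\e_i\mu_i$; this is Scheunert's trick \cite{Sch}. So we may identify $\g=\End(V)$ with $\mf{gl}_{M|N}$.

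Let $E_{ab}\in\g$ be the matrix units, and $\mf n^+$, $\mf n^-$ the strictly upper and lower triangular subalgebras. The supertrace is given by $\str(E_{ab})=\de_{ab}s_a$, and we put $\s=\ker(\str)$. All $\g$-modules are finite-dimensional, with $E_{aa}$ acting by $\mu_a$ in weight $\mu$. Homomorphisms of $\g$-modules preserve weights.

In weight $\mu$, the operators $k_i$ and $(k_i-k_i^{-1})/(q-q^{-1})$ specialize to $\chi(\alpha_i,\mu)$ and $\chi(\alpha_i,\mu)(s_i\mu_i-s_{i+1}\mu_{i+1})$. Put $\bar e_i=s_{i+1}e_ik_i$. At $q=1$, the elements $\bar e_i$ and $f_i$ act on $V$ as $E_{i,i+1}$ and $E_{i+1,i}$, and on tensor products by the signed Leibniz rule. Apart from the weight conditions, the defining relations become
\begin{equation}\label{eq:classical}
\begin{aligned}
&[\bar e_i,f_j]=\de_{ij}(E_{ii}-s_is_{i+1}E_{i+1,i+1}),\\
&[x_i,x_j]=0&&(j\not\equiv i\pm1),\\
&[x_i,[x_i,x_{i\pm1}]]=0&&(i\text{ even}),\\
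&[x_i,[x_{i-1},[x_i,x_{i+1}]]]=0&&(i\text{ odd}),
\end{aligned}
\end{equation}
for $x=\bar e$ and $x=f$. We use two known facts.
\begin{itemize}
\item[(A)] The relations \eqref{eq:classical} not involving the node $0$, together with the weight conditions, are defining relations of $\g$ \cite{Ya,Z}.
\item[(B)] Every $\g$-module with polynomial weights of degree $\ell$ is a direct sum of modules $V^\nu$ with $|\nu|=\ell$. For hook partitions $\nu$, these are absolutely simple and pairwise non-isomorphic. For other $\nu$, they are zero. See \cite{BR,Se}, and \cite[Theorem 2.3.1]{EK} or \cite[Section 3.2]{CW} for the complete reducibility.
\end{itemize}
Applying (B) to a shorter sequence gives one more fact.
\begin{itemize}
\item[(C)] The module $V^\nu$ has a weight with $\mu_a=0$ if and only if $\nu$ is a hook partition for the sequence obtained by deleting $\e_a$.
\end{itemize}

The quantum version of (B) is also known (cf.~\cite{EK,KY}). We include a proof covering every $\e$.

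\begin{prop}\label{prop:finite}
Statement {\rm(B)} holds over $\Bbbk$ for the category $\mathring{\mc C}^\ell(\e)$.
\end{prop}
\pf Let $\mc A$ be the $\mc O$-algebra generated by $e_i,f_i$ $(i\ne0)$ and by orthogonal weight idempotents with sum $1$, one for each polynomial weight of degree $\ell$, subject to the defining relations of $\mc U(\e)$ not involving the node $0$. Objects of $\mathring{\mc C}^\ell(\e)$ are modules over $\Bbbk\ot\mc A$. We can move the $e_i$ to the right of the $f_j$, and there are finitely many weights, so $\mc A$ is a finitely generated $\mc O$-module. By (A) and (B), the map $\mc A\to\prod_{\nu\text{ hook}}\End_{\mc O}(V^\nu)$ is bijective at $q=1$. Its target is free, so it is bijective by Nakayama's lemma. For other $\nu$, the free $\mc O$-module $V^\nu$ vanishes at $q=1$ and hence is zero.
\qed\vskip2mm

In the rest of this section, $q=1$. We fix $\mf S_\ell$-modules $L,L'$ and put $W=\mc J(L)$ and $W'=\mc J(L')$.

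\subsection{Extension and stability}

\begin{lem}\label{lem:ext}
Let $Q\subset Q'$ be $\g$-modules such that $\g$ acts by zero on $Q'/Q$. Then every homomorphism $Q\to\Hom(W,W')$ extends to $Q'$.
\end{lem}
\pf Regard the homomorphism as a map $Q\ot W\to W'$, and form its pushout with $Q\ot W\subset Q'\ot W$. This is an extension of $(Q'/Q)\ot W$ by $W'$. Its weights are polynomial, so it splits by (B).
\qed\vskip2mm

Let $\td\e$ be obtained from $\e$ by appending $\ell+2$ zeros. A tilde marks the objects attached to $\td\e$. Denote the new basis vectors of $\td V$ by $u_1,\dots,u_{\ell+2}$, and the matrix units between them by $E'_{ab}$. Note that
\begin{equation}\label{eq:detect}
m\longmapsto u_{a_1}\ot\dots\ot u_{a_\ell}\ot m\quad\text{is injective on $L$ if the $a_j$ are distinct.}
\end{equation}
For $k\le2$, put $\mc H_k=\Hom_\g(\g^{\ot k},\Hom(W,W'))$. The space $W\subset\td W$ is the sum of the weight spaces supported on the first $n$ coordinates. Hence there is a restriction map $\td{\mc H}_k\to\mc H_k$.

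\begin{lem}\label{lem:stable}
Write $\Ind$ for induction from $\mf S_\ell$ to $\mf S_{\ell+k}$. Suppose that only hook partitions occur in one of $\Ind L$ and $\Ind L'$, as is the case for $\ell+k<d$. Then $\td{\mc H}_k\to\mc H_k$ is bijective, and $\mc H_k\cong\Hom_{\mf S_{\ell+k}}(\Ind L,\Ind L')$.
\end{lem}
\pf Taking matrix coefficients identifies $\mc H_k$ with $\Hom_\g(W\ot V^{\ot k},W'\ot V^{\ot k})$, and $W\ot V^{\ot k}=\mc J(\Ind L)$. By (B) and the hypothesis, $\mc J$ maps $\Hom_{\mf S_{\ell+k}}(\Ind L,\Ind L')$ bijectively onto this space. The same holds for $\td\e$, compatibly with restriction.
\qed

\subsection{Operators on one and two tensor factors}
For $x\in\g$, let $x^{[j]}$ denote its action on the $j$th factor of $V^{\ot\ell}$. For $\phi\in\Hom_{\mf S_{\ell-1}}(L,L')$, put $\phi_j=w\phi w^{-1}$ where $w(\ell)=j$. The formula
\[
B_\phi(x)=\sum_jx^{[j]}\ot\phi_j
\]
defines an element $B_\phi\in\mc H_1$. At $q=1$ we have
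\begin{equation}\label{eq:spec}
s_1\sE_\phi k_0=B_\phi(E_{n1}),\qquad \sF_\phi=B_\phi(E_{1n}).
\end{equation}
Direct computation of brackets shows that $\s=U(\mf n^+)E_{n1}=U(\mf n^-)E_{1n}$.

Call the pair $(L,L')$ \emph{small} if one of its members has no constituent $S^\nu$ with $\nu\supset\la$. A small pair satisfies the hypothesis of Lemma \ref{lem:stable} for $k=1$. Every pair is small when $\ell<d-1$. We use the same term for $H_\ell$-modules.

\begin{prop}\label{prop:one}
If $(L,L')$ is small, then $\phi\mapsto B_\phi|_{\s}$ is a bijection
\[
\Hom_{\mf S_{\ell-1}}(L,L')\longrightarrow\Hom_\g(\s,\Hom(W,W')).
\]
\end{prop}
\pf Consider
\[
\Hom_{\mf S_{\ell-1}}(L,L')\oplus\Hom_{\mf S_\ell}(L,L')\longrightarrow\mc H_1,\qquad(\phi,\psi)\mapsto B_\phi+\str(\cdot)\mc J(\psi).
\]
For $\td\e$, the corresponding map is injective. Indeed, evaluating at $E'_{\ell+1,\ell}$ and applying the result to $u_1\ot\dots\ot u_\ell\ot m$ recovers $\phi$ by \eqref{eq:detect}, and then $\psi$ is determined too. By Lemma \ref{lem:stable}, the map is injective for $\e$. By the same lemma and Mackey's formula, its source and target have equal dimension, so it is bijective.

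Restriction from $\g$ to $\s$ is surjective by Lemma \ref{lem:ext}. Its kernel is $\str(\cdot)\Hom_\g(W,W')$, which is the image of the second summand.
\qed\vskip2mm

Now take $L=L'$. Let $r,r'\in\End_{\mf S_{\ell-1}}(L)$ and $r''\in\End_{\mf S_{\ell-2}}(L)$, where $r''$ is omitted if $\ell=1$. Put $r''_{ij}=wr''w^{-1}$, where $w(\ell-1)=i$ and $w(\ell)=j$. Define $\Psi\in\mc H_2$ by
\begin{equation}\label{eq:Psi}
\Psi(x\ot y)=\sum_{i\ne j}x^{[i]}y^{[j]}\ot r''_{ij}+B_r(xy)-\chi(\mu,\nu)B_{r'}(yx)
\end{equation}
for $x,y$ of weights $\mu,\nu$.

\begin{prop}\label{prop:two}
If $\ell<d-2$ and $\Psi(E_{n1}\ot E_{1n})=0$, then $r$, $r'$ and $r''$ are zero.
\end{prop}
\pf Applying $U(\mf n^+)$ to $E_{n1}\ot E_{1n}$ gives $\s\ot E_{1n}$, and applying $U(\mf n^-)$ then gives $\s\ot\s$. So $\Psi$ vanishes on $\s\ot\s$. The map
\[
x\ot y\longmapsto(\str(x)y,\ \str(y)x)
\]
embeds $(\g\ot\g)/(\s\ot\s)$ in $\g\oplus\g$, with cokernel the one-dimensional trivial module. By Lemma \ref{lem:ext}, there are $B',B''\in\mc H_1$ such that
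\[
\Psi(x\ot y)=\str(x)B'(y)+\str(y)B''(x).
\]
Lemma \ref{lem:stable} for $k=1$ lifts $B'$ and $B''$ to $\td{\mc H}_1$. The same lemma for $k=2$ shows that the identity remains true for $\td\Psi$, defined by \eqref{eq:Psi} for $\td\e$. Thus $\td\Psi$ vanishes on $\td\s\ot\td\s$.

Apply $\td\Psi(x\ot y)$ to $u_1\ot\dots\ot u_\ell\ot m$ and use \eqref{eq:detect}. The choice $x=E'_{\ell+1,\ell-1}$, $y=E'_{\ell+2,\ell}$ gives $r''=0$. The choice $x=E'_{\ell+2,\ell+1}$, $y=E'_{\ell+1,\ell}$ then gives $r=0$. Exchanging $x$ and $y$ gives $r'=0$.
\qed

\subsection{The module generated by $e_0$}
Consider the condition
\begin{equation}\label{eq:star}
(M,N)\ne(2,2),\quad\text{or}\quad\e_1=\e_n,\quad\text{or}\quad\ell\le5.
\end{equation}

\begin{lem}\label{lem:adj}
Assume \eqref{eq:star}. Let $z\in\End(W)$ have weight $\alpha_0$ and satisfy the relations \eqref{eq:classical} linear in $\bar e_0$. Then some homomorphism $\s\to\End(W)$ sends $E_{n1}$ to $z$. The analogous statement holds for $f_0$ and $E_{1n}$.
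\end{lem}
\pf Reversing the order of the indices reduces the second statement to the first. Let $a,b$ range over $2,\dots,n-1$, and let $\mf m$ be the span of the $E_{ab}$. Put $x_b=E_{1b}$, $y_a=E_{an}$ and $c=E_{1n}$. We let $U(\g)$ act on $z$ by the adjoint action.

The relations show that $\mf n^-z=\mf mz=0$. At the node $1$, they give $x_2x_2z=0$ if this node is even, and $x_2x_3z=0$ if it is odd. In each case the product is non-zero in $U(\g)$. The products $x_ax_b$ span a simple $\mf m$-module, dual to the symmetric or exterior square of the natural one. Since $z$ is $\mf m$-invariant, we get $x_ax_bz=0$ for all $a,b$. In the same way, the relation at the node $n-1$ gives $y_ay_bz=0$.

These identities also hold for $E_{n1}\in\s$, and hence for $\hat z=(z,E_{n1})\in\End(W)\oplus\s$. Let $Q$ be the submodule generated by $\hat z$, and $Q'$ the kernel of its projection onto $\s$. It suffices to show that $Q'=0$, since $Q$ is then the graph of the required homomorphism.

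We have $[x_b,y_a]=\de_{ab}c$ and $[c,x_b]=[c,y_a]=0$. By the PBW theorem and the identities above, $Q$ is spanned by
\[
c^k\hat z,\qquad c^kx_b\hat z,\qquad c^ky_a\hat z,\qquad c^ky_ax_b\hat z\qquad(k\ge0).
\]
The weights of these vectors satisfy $\mu_1>0>\mu_n$, except for those of
\[
\hat z,\quad c\hat z,\quad x_b\hat z,\quad cx_b\hat z,\quad y_a\hat z,\quad cy_a\hat z,\quad y_ax_b\hat z.
\]
Up to signs, the projections of the latter vectors to $\s$ are
\[
E_{n1},\quad E_{11}\pm E_{nn},\quad E_{nb},\quad E_{1b},\quad E_{a1},\quad E_{an},\quad E_{ab}\pm\de_{ab}E_{nn},
\]
which are linearly independent. Therefore every weight $\mu$ of $Q'$ satisfies $\mu_1>0>\mu_n$. Its remaining coordinates are zero, apart from at most one $1$ and at most one $-1$.

Suppose that $\mu$ is a weight of $Q'$. The weights of $Q'$ are stable under the permutations of coordinates that preserve $\e$. Hence $\mu_i>0$ whenever $\e_i=\e_1$, and $\mu_i<0$ whenever $\e_i=\e_n$. Since $n\ge4$, this forces $\e_1\ne\e_n$ and $M=N=2$, and then $\mu=\beta:=s_1\sum_is_i\de_i$.

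In that case $Q'\subset\End(W)$ contains a one-dimensional submodule $\mathbb Q_\beta$ of weight $\beta$. This gives a non-zero homomorphism $\mathbb Q_\beta\ot W\to W$, so $\mathbb Q_\beta\ot V^\nu$ has polynomial weights for some hook partition $\nu$ of $\ell$. As $\beta_n=-1$, the module $V^\nu$ has no weight with last coordinate zero. By (C), $\nu$ contains $(3,3)$ or $(2,2,2)$. Thus $\ell\ge6$, contradicting \eqref{eq:star}.
\qed

\section{Recovering the affine Hecke action}\label{sec:recover}

We return to generic $q$, and choose $\mc O$-forms of all $H_\ell$-modules. For a linear map between free $\mc O$-modules of finite rank, the nullity over $\Bbbk$ is at most the nullity at $q=1$. If the map is injective at $q=1$, then it is split injective over $\mc O$.

\subsection{The generators $e_0$ and $f_0$}

\begin{prop}\label{prop:e0}
Let $L,L'$ be $H_\ell$-modules.
\begin{itemize}
\item[(1)] If $(L,L')$ is small, then $\phi\mapsto\sE_\phi$ is injective on $\Hom_{H_{\ell-1}}(L,L')$. Moreover, $\phi$ is defined over $\mc O$ whenever $\sE_\phi$ is.
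\item[(2)] Suppose that $\ell<d-1$ and \eqref{eq:star} holds. Then every operator on $\mc J(L)$ satisfying the relations linear in $e_0$ equals $\sE_\xi$ for some $\xi\in\End_{H_{\ell-1}}(L)$.
\end{itemize}
The same statements hold for $\sF_\phi$ and $f_0$.
\end{prop}
\pf (1) Since $E_{n1}$ generates $\s$, the map is injective at $q=1$ by \eqref{eq:spec} and Proposition \ref{prop:one}. Hence it is split injective over $\mc O$.

(2) The operators in question are the solutions of a homogeneous linear system over $\mc O$, whose unknown is an operator of weight $\alpha_0$. By Lemma \ref{lem:adj} and Proposition \ref{prop:one}, the solution space at $q=1$ has dimension at most $\dim\End_{H_{\ell-1}}(L)$. The same bound therefore holds over $\Bbbk$. By Lemma \ref{lem:EF} and (1), the $\sE_\xi$ form a subspace of solutions of exactly this dimension.

The proof for $f_0$ is identical.
\qed

\subsection{The relation between $e_0$ and $f_0$}

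\begin{prop}\label{prop:rel}
Suppose that $\ell<d-2$. Let $\xi,\eta\in\End_{H_{\ell-1}}(L)$ satisfy
\[
\sE_\xi\sF_\eta-\sF_\eta\sE_\xi=\frac{k_0-k_0^{-1}}{q-q^{-1}}\quad\text{on }\mc J(L).
\]
Then $\eta=\xi^{-1}$, and $X_j=\xi_j^+$ makes $L$ an $\aha$-module.
\end{prop}
\pf Write $\xi_j=\xi_j^+$ and $\eta_j=\eta_j^-$, and put
\[
r_j=\xi_j\eta_j-1,\qquad r'_j=\eta_j\xi_j-1,\qquad r''_{ij}=\xi_i\eta_j-\eta_j\xi_i\quad(i\ne j).
\]
On $V^{\ot\ell}$, the operators $e^{(i)}$ and $f^{(j)}$ commute for $i\ne j$, and
\[
\sum_j\big(e^{(j)}f^{(j)}-f^{(j)}e^{(j)}\big)=\frac{k_0-k_0^{-1}}{q-q^{-1}}.
\]
So the hypothesis says that the map $V^{\ot\ell}\ot_\Bbbk L\to\mc J(L)$ given by
\begin{equation}\label{eq:Theta}
\Theta=\sum_{i\ne j}e^{(i)}f^{(j)}\ot r''_{ij}+\sum_j\Big(e^{(j)}f^{(j)}\ot r_j-f^{(j)}e^{(j)}\ot r'_j\Big)
\end{equation}
is zero.

Put $r=r_\ell$, $r'=r'_\ell$ and $r''=r''_{\ell-1,\ell}$. Then $r,r'\in\End_{H_{\ell-1}}(L)$ and $r''\in\End_{H_{\ell-2}}(L)$. With $T=T_{\ell-1}$, the definitions and the quadratic relation give
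\begin{equation}\label{eq:rec}
\begin{aligned}
r_j&=T_jr_{j+1}T_j^{-1},\qquad r'_j=T_j^{-1}r'_{j+1}T_j,\\
r''_{\ell,\ell-1}&=T^{-1}r''T^{-1}-(q-q^{-1})(rT^{-1}-T^{-1}r'),\\
r''_{ij}&=T_ir''_{i+1,j}T_i\qquad(j\ne i,i+1),\\
r''_{ij}&=T_j^{-1}r''_{i,j+1}T_j^{-1}\qquad(i\ne j,j+1).
\end{aligned}
\end{equation}
Each pair $(i,j)$ is reached from $(\ell-1,\ell)$ or $(\ell,\ell-1)$ by first lowering the smaller index and then the larger one. Taking \eqref{eq:rec} in this order as a definition, we can form \eqref{eq:Theta} for an \emph{arbitrary} triple $(r,r',r'')$. We obtain a linear map
\[
\End_{H_{\ell-1}}(L)^{\oplus2}\oplus\End_{H_{\ell-2}}(L)\longrightarrow\Hom\big(V^{\ot\ell}\ot L,\mc J(L)\big),\qquad (r,r',r'')\mapsto\Theta,
\]
which is defined over $\mc O$.

At $q=1$, we have $s_1e^{(j)}k_0=E_{n1}^{[j]}$, $f^{(j)}=E_{1n}^{[j]}$ and $f^{(j)}k_0=\chi(\alpha_0,\alpha_0)k_0f^{(j)}$. Hence $\Theta k_0=\pm\Psi(E_{n1}\ot E_{1n})$, with $\Psi$ as in \eqref{eq:Psi}. By Proposition \ref{prop:two}, our linear map is injective at $q=1$, and hence over $\Bbbk$.

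It follows that $r$, $r'$ and $r''$ are zero. By \eqref{eq:rec}, $\eta_j=\xi_j^{-1}$ for all $j$, and the $\xi_j$ commute. The other relations of $\aha$ hold by the construction of $\xi_j^+$.
\qed

\section{Beyond the range}\label{sec:counter}

In this section, we assume that $M,N\ge1$.

\subsection{Failure of fullness}

\begin{prop}\label{prop:notfull}
For $\ell\ge d-1$, there are $L_1,L_2\in\aha\text{\rm-mod}_J$ such that
\[
\mc F(L_1)=\mc F(L_2)\ne0\quad\text{and}\quad\Hom_{\aha}(L_1,L_2)=0.
\]
\end{prop}
\pf Add $\ell+1-d$ boxes to the first row of $\mathsf R$, and let $S$ be the Specht module of $H_{\ell+1}$ for the resulting partition. Let $L$ be its restriction to $H_\ell$. Then $\mc J(S)=0$. However, $\mc J(L)\ne0$, since removing the corner of $\mathsf R$ leaves a hook partition.

The operator $T_\ell$ on $S$ belongs to $\End_{H_{\ell-1}}(L)$. We claim that
\begin{equation}\label{eq:vanish}
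\sE_{T_\ell}=0,\qquad\sF_{T_\ell^{-1}}=0.
\end{equation}
The relative norms $\mathsf t^\pm_{\ell+1}:\mc J(S)\to\mc J(L)\ot V$ are zero, because their source is zero. Let $v\in V^{\ot\ell}$ be a weight vector and $m\in S$. By \eqref{eq:T}, the vector $(v_a\ot v_n)T$ has a term with last factor $v_1$ only when $a=1$, and this term is $v_n\ot v_1$. So the coefficient of $v_1$ in $\mathsf t^+_{\ell+1}(v\ot v_n\ot m)$ is
\[
\sum_{j=1}^\ell e^{(\ell)}(vT_j\cdots T_{\ell-1})\ot T_\ell T_{\ell-1}\cdots T_jm.
\]
This equals $\sE_{T_\ell}(v\ot m)$ by \eqref{eq:norm}. Similarly, $(v_a\ot v_1)T^{-1}$ has a term with last factor $v_n$ only when $a=n$, and this term is $v_1\ot v_n$. Hence the coefficient of $v_n$ in $\mathsf t^-_{\ell+1}(v\ot v_1\ot m)$ equals $\sF_{T_\ell^{-1}}(v\ot m)$, up to the non-zero scalar contributed by $k_0^{\ot\ell-1}$. This proves \eqref{eq:vanish}.

Let $L_1=L^{\rm ev}$, and let $L_2$ be the restriction of $S^{\rm ev}$ to $\aha$. Both are $L$ as $H_\ell$-modules. On $L_1$ we have $X_\ell=1$, while on $L_2$ we have
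\[
X_\ell^{\pm1}=T_\ell^{\pm2}=1\pm(q-q^{-1})T_\ell^{\pm1}.
\]
Thus $\mc F(L_1)=\mc F(L_2)$ by \eqref{eq:vanish}. The eigenvalues of $X_\ell$ on $L_2$ lie in $\{q^2,q^{-2}\}$, so there is no non-zero homomorphism $L_1\to L_2$.
\qed

\begin{rem}{\rm
For $\ell=d-1$, we have $L=S^\la$. So two non-isomorphic simple modules have the same simple image, although no module is killed in this degree.
}\end{rem}

\subsection{Failure of essential surjectivity}
Suppose that $\ell\ge d-2$. Let $\kappa$ be the partition of $\ell+1$ obtained from $\la$ by adding $\ell+2-d$ boxes. We add them to the first row if $M\ge2$, and to the first column if $M=1$, in which case $N\ge3$. Then $\kappa$ is a hook partition with $\kappa_M=N+1$ and $\kappa_{M+1}=N$.

Let $\nu$ and $\nu'$ be obtained from $\kappa$ by removing the last box of row $M$ and of row $M+1$, respectively. They are partitions, and neither contains $\la$. By (C):
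\begin{itemize}
\item[(i)] all coordinates of all weights of $V^\kappa$ are positive,
\item[(ii)] $V^\nu$ has a weight with $\mu_a=0$ if $\e_a=0$, and $V^{\nu'}$ has one if $\e_a=1$.
\end{itemize}

Put $A=(S^\kappa)^{\rm ev}$, and let $A'$ be its restriction to $\aha$. Let $V^*$ be the dual of $V$ for which $\sum_av_a\ot v_a^*$ is invariant. The natural surjection $\mc F(A')\ot V\to\mc F(A)$ is $\mc U(\e)$-linear, because $X_{\ell+1}=1$ on $A$. By adjunction it gives a homomorphism
\[
\iota:\mc F(A')\longrightarrow\mc F(A)\ot V^*.
\]

\begin{lem}\label{lem:iota}
The map $\iota$ is an isomorphism over $\mc O$.
\end{lem}
\pf It suffices to prove this at $q=1$. By (i), the module $V^\kappa\ot V^*$ has polynomial weights, so (B) applies to it. For each hook partition $\tau$ of $\ell$, we have
\[
\Hom_\g(V^\tau,V^\kappa\ot V^*)=\Hom_{\mf S_{\ell+1}}(\Ind S^\tau,S^\kappa)=\Hom_\g(V^\tau,\mc J(A')),
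\]
and this bijection is given by composition with $\iota$.
\qed\vskip2mm

Let $D=\Bbbk[t]/(t^3)$ and $b=1+t$. Make $V^*\ot D$ a $\mc U(\e)$-module by letting $e_0$ act as $e_0\ot b$, $f_0$ as $f_0\ot b^{-1}$, and the other generators through $V^*$. Put
\[
W=\mc F(A)\ot(V^*\ot D).
\]
By Lemma \ref{lem:iota}, $W$ has a filtration with three quotients isomorphic to $\mc F(A')$. Hence $W\in\mc C_J^\ell(\e)$.

\begin{prop}\label{prop:notsurj}
The module $W$ is not isomorphic to $\mc F(L)$ for any $L\in\aha\text{\rm-mod}$.
\end{prop}
\pf Suppose that $W\cong\mc F(L)$. By Proposition \ref{prop:finite}, we may assume that $L=(A'\ot D)\oplus L_0$ as an $H_\ell$-module, where $\mc J(L_0)=0$, and that the isomorphism is $\iota\ot1$. Give $A'\ot D$ its natural $\mc O$-form, and give $L_0$ any form. Let $p$ and $p'$ be the projections onto the isotypic components of types $\nu$ and $\nu'$, both in $L$ and in $W$. Then $pW=V^\nu\ot D$ and $p'W=V^{\nu'}\ot D$.

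Put $\xi=X_\ell$ and $\eta=X_\ell^{-1}$. The operators $e_0=\sE_\xi$ and $f_0=\sF_\eta$ on $W$ are defined over $\mc O$, and the pairs $(pL,L)$ and $(L,p'L)$ are small. By Proposition \ref{prop:e0}(1), the four maps $\xi p$, $\eta p$, $p'\xi$ and $p'\eta$ are defined over $\mc O$. The relations
\[
p'(X_iX_j^{-1}-X_j^{-1}X_i)p=0,\qquad p'X_jX_j^{-1}p=p'X_j^{-1}X_jp=0
\]
involve only these four maps and the $T_i$. We may therefore specialize them at $q=1$, where we work from now on. We write $B_\xi(x)p$ for $B_{\xi p}(x)$, and so on. Expanding the commutator, we obtain
\begin{equation}\label{eq:block}
p'[B_\xi(x),B_\eta(y)]p=0\qquad(x,y\in\g).
\end{equation}

Let $\rho_1$ and $\rho_2$ be the actions of $\g$ on $W=V^\kappa\ot V^*\ot D$ through the first and second factors. Put $\rho^\pm=\rho_1+b^{\pm1}\rho_2$. All $X_j$ specialize to $1$ on $A$, so $\bar e_0=\rho^+(E_{n1})$ and $f_0=\rho^-(E_{1n})$. Each of $E_{n1}$ and $E_{1n}$ generates $\s$. Hence \eqref{eq:spec} gives, for $x\in\g$ and $y\in\s$,
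\begin{align*}
B_\xi(x)p&=\rho^+(x)p+\str(x)\psi p,& B_\eta(y)p&=\rho^-(y)p,\\
p'B_\xi(x)&=p'\rho^+(x)+\str(x)\psi'p',& p'B_\eta(y)&=p'\rho^-(y).
\end{align*}
Here $\psi$ and $\psi'$ are $\g$-endomorphisms of $pW$ and $p'W$, that is, linear endomorphisms of $D$.

Consider a weight space of $W$ with $\mu_a=0$. The operator $B_\phi(E_{aa})$ vanishes on it for every $\phi$, since no tensor factor equals $v_a$. By (i), this weight space is contained in $V^\kappa\ot v_a^*\ot D$, and $\rho^+(E_{aa})$ acts on it by $1-b$. Using (ii) and $\str(E_{aa})=s_a$, we find
\[
\psi=b-1,\qquad\psi'=1-b.
\]

Now take $x=E_{aa}$ with $\e_a=0$, and $y\in\s$, in \eqref{eq:block}. The commutator $[\rho^+(x),\rho^-(y)]=(\rho_1+\rho_2)([x,y])$ preserves isotypic components, and so does $(\rho_1+\rho_2)(y)$. Therefore
\[
0=(\psi'-\psi)\,p'\rho^-(y)p=2b^{-1}(b-1)^2\,p'\rho_2(y)p.
\]
Since $(b-1)^2\ne0$ in $D$, we get $p'\rho_2(\s)p=0$ on $V^\kappa\ot V^*$. Thus $x\mapsto p'\rho_2(x)p$ is $\str(x)$ times a homomorphism $V^\nu\to V^{\nu'}$, and so it is zero on all of $\g$.

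The span of $\rho_2(\g)V^\nu$ is non-zero. It is stable under $\rho_2$, since $\rho_2(\g)$ is closed under products, and it is stable under $\rho_1+\rho_2$. As $V^\kappa\ot V^*$ is a simple $\g\oplus\g$-module, this span is all of $V^\kappa\ot V^*$. It follows that $p'=0$, a contradiction.
\qed

\section{Duality}\label{sec:duality}

\subsection{The range of the equivalence}

\begin{thm}\label{thm:main}
Let $M,N\ge1$, $M+N\ge4$ and $d=(M+1)(N+1)$. The functor $\mc F_{\e,\ell}:\aha\text{\rm-mod}\to\mc C^\ell(\e)$ has the following properties.
\begin{itemize}
\item[(1)] It is faithful if and only if $\ell<d$.
\item[(2)] It is full if and only if $\ell<d-1$.
\item[(3)] Apart from the case \eqref{eq:exc}, it is essentially surjective if and only if $\ell<d-2$.
\end{itemize}
The same statements hold for its restriction $\aha\text{\rm-mod}_J\to\mc C^\ell_J(\e)$. The ``if'' parts also hold when $MN=0$.
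\end{thm}
\pf (1) For $\ell<d$, every partition of $\ell$ is a hook partition. So $\mc J$ is an equivalence onto $\mathring{\mc C}^\ell(\e)$ by Proposition \ref{prop:finite}, and $\mc F$ is faithful. For $\ell\ge d$, the functor kills $(S^\nu)^{\rm ev}$ for any $\nu\supset\mathsf R$.

(2) Let $\ell<d-1$. A homomorphism $\mc F(L)\to\mc F(L')$ equals $\mc J(g)$ for some $H_\ell$-linear map $g$. Since it commutes with $e_0$, we have $\sE_{X_\ell g-gX_\ell}=0$. By Proposition \ref{prop:e0}(1), $g$ commutes with $X_\ell$, and hence is $\aha$-linear. The converse is Proposition \ref{prop:notfull}.

(3) Let $\ell<d-2$. If \eqref{eq:star} fails, then $M=N=2$, $\ell=6$ and $\e_1\ne\e_4$. Outside \eqref{eq:exc}, this means that $\e=(0,0,1,1)$ or $(1,1,0,0)$. Lemma \ref{lem:rot} replaces these by $(0,1,1,0)$ and $(1,0,0,1)$. So we may assume \eqref{eq:star}.

Let $W\in\mc C^\ell(\e)$. By Proposition \ref{prop:finite}, we may write $W=\mc J(L)$ as a $\mathring{\mc U}(\e)$-module. By Proposition \ref{prop:e0}(2), we have $e_0=\sE_\xi$ and $f_0=\sF_\eta$ for some $\xi,\eta$. Proposition \ref{prop:rel} then makes $L$ an $\aha$-module with $\mc F(L)=W$. The converse is Proposition \ref{prop:notsurj}.

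Finally, all our counterexamples lie in the subcategories indexed by $J$. When $\mc F$ is an equivalence and $\mc F(L)\in\mc C^\ell_J(\e)$, each composition factor of $L$ occurs in a principal series module with parameters in $q^{2\mathbb Z}$. Hence $L\in\aha\text{-mod}_J$.
\qed

\begin{rem}{\rm
In the case \eqref{eq:exc}, the functor is fully faithful, but we do not know whether it is essentially surjective. The only step that fails is the exclusion of the weight $\beta$ in Lemma \ref{lem:adj}. This weight reflects the additional central extensions of $\mf{psl}_{2|2}$ \cite{IK}, and no rotation of an alternating sequence avoids it. When $MN=0$, the equivalence holds in one more degree, $\ell=n-1$, by \cite{CP}.
}\end{rem}

\subsection{Super duality at finite rank}
Suppose that $\e$ is a subsequence of $\e''$. The truncation $\mf{tr}^{\e''}_\e:\mc C^\ell(\e'')\to\mc C^\ell(\e)$ takes the sum of the weight spaces whose coordinates vanish at the deleted places. It is exact, preserves tensor products, and sends $V(z)$ to $V(z)$, basis vector by basis vector; see \cite[Section 4]{KY} and \cite[Section 3.3]{KL}. Deleting indices does not alter \eqref{eq:T}, so truncation sends the bimodule $\mathbb V$ for $\e''$ to the one for $\e$. Thus
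\begin{equation}\label{eq:tr}
\mf{tr}^{\e''}_\e\circ\mc F_{\e'',\ell}\cong\mc F_{\e,\ell}.
\end{equation}

\begin{cor}\label{cor:tr}
Let $M,N\ge1$, and let $\e''$ contain $\e$ and have length at least $\max\{\ell+2,5\}$. Then statements {\rm(1)--(3)} of Theorem \ref{thm:main} hold for $\mf{tr}^{\e''}_\e$, both on $\mc C^\ell(\e'')$ and on $\mc C^\ell_J(\e'')$. They also hold for the truncation from the inverse limit category $\mc C^\ell_J(\e^\infty)$ of \cite{KL} to $\mc C^\ell_J(\e)$.
\end{cor}
\pf The value of $d$ for $\e''$ exceeds the length of $\e''$, so $\mc F_{\e'',\ell}$ is an equivalence by Theorem \ref{thm:main}. The first claim follows from \eqref{eq:tr}. For the same reason, the transition functors defining the inverse limit are eventually equivalences, which gives the second claim.
\qed\vskip2mm

Write $\e_{m|0}=(0,\dots,0)$ and $\e_{0|m}=(1,\dots,1)$ for the constant sequences of length $m$. These correspond to the quantum affine algebra of type $A_{m-1}^{(1)}$ with parameters $q$ and $-q^{-1}$, respectively.

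\begin{cor}\label{cor:sd}
Let $\ell\le MN+M+N-2$ and $m\ge\max\{\ell+2,4\}$, and exclude the case \eqref{eq:exc}. For any $\e''$ containing $\e$, $\e_{m|0}$ and $\e_{0|m}$, the truncations from $\mc C^\ell(\e'')$ give equivalences
\[
\mc C^\ell(\e_{m|0})\ \simeq\ \mc C^\ell(\e)\ \simeq\ \mc C^\ell(\e_{0|m}).
\]
They preserve the subcategories indexed by $J$, and they preserve tensor products whose total degree satisfies the same conditions. If $M,N\ge1$ and $\ell>MN+M+N-2$, then $\mc C^\ell(\e)$ contains a module which is not the truncation of any module of length-$m$ type $\e''\supset\e$ with $m\ge\ell+2$.
\end{cor}
\pf By Theorem \ref{thm:main} and \eqref{eq:tr}, the three truncations are equivalences, and truncation preserves tensor products. For the last claim, $\e''$ has length $m\ge\ell+2\ge d\ge8$. So Corollary \ref{cor:tr} applies, and the module of Proposition \ref{prop:notsurj} is not a truncation for any such $\e''$.
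\qed

\end{document}
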